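# Dynkin's classification problem for the fractional Laplacian

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study all nonnegative solutions of $(-\Delta)^su+u^p=0$ in a bounded $C^{1,1}$ domain $D\subset\mathbb R^d$ with $u=0$ outside $D$. No boundary behaviour is assumed. We prove that every solution is an increasing limit of moderate solutions if and only if $p\notin[\frac{d+s}{d-s},1+2s]$. Outside this interval, every solution is determined by its boundary trace. Inside it, there are nonzero solutions that dominate no nonzero moderate solution and are singular only on a set of Hausdorff dimension zero. For $p>1+2s$ we also prove a universal Keller–Osserman bound, uniqueness of the large solution without a prescribed rate, and a characterization of removable boundary sets.

## 1. Introduction

Let $d\ge2$, $0<s<1$, $p>1$ and $L=-(-\Delta)^s$. Let $D\subset\mathbb R^d$ be a bounded $C^{1,1}$ domain, $\delta=\operatorname{dist}(\cdot,\partial D)$, and $\sigma$ the surface measure on $\partial D$. Functions on $D$ are always extended by zero. A *solution* is a function $0\le u\in L^1(D)\cap C(D)$ such that
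$$Lu=u^p\quad\text{in }\mathcal D'(D).$$
Integrability is needed for $Lu$ to be defined. A solution is *moderate* if it is dominated by some $h\in L^1(D)$ with $Lh=0$ in $D$. It is *σ-moderate* if it is an increasing limit of moderate solutions.

### Known results

For $\Delta u=u^p$, Dynkin and Kuznetsov [DK] classified the σ-moderate solutions by their fine trace. Dynkin's problem asked whether every solution is σ-moderate. In smooth domains the answer is yes for all $p>1$. This is due to Le Gall [LG] and Marcus–Véron [MV] in the subcritical case, Mselati [Ms] for $p=2$, Dynkin [Dy] for $p\le2$, and Marcus [Ma] in general.

For nonlocal operators, the results I know concern special classes of solutions.

* Moderate solutions were constructed by Abatangelo [A1], Bogdan–Jarohs–Kania [BJK] and, for more general operators, Biočić–Vondraček–Wagner [BVW].
* Nguyen and Véron [NV] solved the problem for every finite boundary measure when $p<\frac{d+s}{d-s}$ and $s>\frac12$. They found the threshold $1+\frac{2s}d$ for strong isolated singularities.
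* Chen, Felmer and Quaas [CFQ] (see also [CHW]) found a solution $u\asymp\delta^{-2s/(p-1)}$ for $1+2s<p<\frac{1+s}{1-s}$. Their uniqueness and nonexistence results assume two-sided power behaviour. Large solutions are also constructed in [A2, BB, CHW] and, for subordinate Laplacians, in [CVW].

To my knowledge, the nonlocal version of Dynkin's problem was open.

### New results

Put
$$p_c=\frac{d+s}{d-s},\qquad \beta=\frac{2s}{p-1},\qquad m=d-s-\beta .$$

**Theorem 1.** *Every solution is σ-moderate if and only if $p\notin[p_c,1+2s]$. More precisely:*

| Range of $p$ | Range of $\beta$ | Conclusion |
|---|---|---|
| $p\le1+\frac{2s}d$ | $\beta\ge d$ | Every solution is moderate. |
| $1+\frac{2s}d<p<p_c$ | $d-s<\beta<d$ | Every solution is σ-moderate. |
| $p_c\le p\le1+2s$ | $1\le\beta\le d-s$ | Some solutions are not σ-moderate. |
| $1+2s<p<\frac{1+s}{1-s}$ | $1-s<\beta<1$ | Every solution is σ-moderate. |
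| $p\ge\frac{1+s}{1-s}$ | $\beta\le1-s$ | The only solution is $0$. |

Let $G$ be the Green operator of $D$. Let $K$ be the Martin kernel, normalized by $\int_DK(x,z)\,dx=1$. Let $\mathcal E$ be the set of finite positive measures $\tau$ on $\partial D$ with $\int(K\tau)^p\delta^s<\infty$. Each $\tau\in\mathcal E$ defines a moderate solution $u_\tau$ by $u_\tau+G(u_\tau^p)=K\tau$. A Borel set is *polar* if it is null for every $\tau\in\mathcal E$.

Fix $r_0\in(0,\frac1{12})$ smaller than the interior ball radius of $D$. For $z\in\partial D$ and $0<r\le r_0$, let $z_r$ be the point at distance $r$ from $z$ along the inner normal. For a solution $u$, define
$$\mathcal A(u)=\{\tau\in\mathcal E:u_\tau\le u\},\qquad \theta(z,r)=r^{2s}u(z_r)^{p-1}.$$
In the spirit of [DK], the *fine trace* of $u$ is the pair
$$\operatorname{Sg}(u)=\Big\{z\in\partial D:\int_0^{r_0}\theta(z,r)\frac{dr}r=\infty\Big\},\qquad \mu_u(E)=\sup_{\tau\in\mathcal A(u)}\tau\big(E\setminus\operatorname{Sg}(u)\big).$$

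**Theorem 2.** *Let $p\notin[p_c,1+2s]$ and let $u$ be a solution. Then $\mu_u$ is a σ-finite measure and*
$$u=\sup\{u_\tau:\ \tau\in\mathcal E,\ \tau\le\mu_u\text{ on }\partial D\setminus\operatorname{Sg}(u)\}.$$
*In particular, two solutions coincide if their measures agree and their singular sets differ by a polar set.*

A compact set $F\subset\partial D$ is *removable* if $0$ is the only solution that vanishes continuously on $\partial D\setminus F$.

**Theorem 3.** *Let $p>1+2s$.*

(a) *Every solution satisfies $u\le C\delta^{-\beta}$, with $C=C(D,s,p)$.*

(b) *A compact subset of $\partial D$ is removable if and only if it is polar.*

(c) *If $p<\frac{1+s}{1-s}$, exactly one solution satisfies $\limsup_{r\to0}r^{1-s}u(z_r)=\infty$ for $\sigma$-a.e. $z$. It is the maximal solution, and $u\asymp\delta^{-\beta}$ near $\partial D$.*

**Theorem 4.** *Let $p_c\le p\le1+2s$, and let $\mathfrak h$ be any Hausdorff gauge function. There is a compact polar set $F\subset\partial D$ of Hausdorff dimension zero, with $\mathcal H^{\mathfrak h}(F)=0$, that has the following property. For every $M>0$ there is a solution $u$ with $\int u=M$ which vanishes continuously on $\partial D\setminus F$ and dominates no nonzero moderate solution.*

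We do not classify the non-moderate solutions in the exceptional interval, nor do we describe geometrically which fine traces occur.

Several ideas are borrowed. Viewing the equation as a Schrödinger equation with a Hardy-type potential follows [Ma]. Lemmas 3.4 and 5.1 adapt Wolff's inequality and the Kellogg property [HW]. The convexity argument ending Section 6 is that of [MV]. Lemma 2.1(d) is a form of the uniform boundary Harnack principle [BKK], and the touching arguments in that lemma follow [CaS, RS].

## 2. Preliminaries

Measures are positive unless stated otherwise. We write $\|\tau\|$ for the total mass of $\tau$ and $e_z$ for the unit point mass at $z$. Set $Q(z,r)=B(z_r,r/4)$, and let $\langle f\rangle_{z,r}$ be the mean of $f$ over $Q(z,r)$. *Subharmonic* means $Lf\ge0$ in $D$, and *superharmonic* means $Lf\le 0$ in $D$.

### Standard facts

**Kernels** [CS1, CS2, Bo]. We have
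$$G(x,y)\asymp\min\{|x-y|^{2s-d},\ \delta(x)^s\delta(y)^s|x-y|^{-d}\},\qquad\varphi:=G1\asymp\delta^s .$$
The kernel $K(x,y)=G(x,y)/\varphi(y)$ extends continuously to $y\in\partial D$, where it is the normalized Martin kernel. For $y\in\overline D$ and $z\in\partial D$,
$$K(x,y)\le C\min\{|x-y|^{s-d},\ \delta(x)^s|x-y|^{-d}\},\qquad K(x,z)\asymp\delta(x)^s|x-z|^{-d}.\tag{2.1}$$
By uniform integrability, $y\mapsto K(\cdot,y)$ is continuous from $\overline D$ to $L^1(D)$. Hence $G:L^1(\delta^sdx)\to L^1(D)$ is compact.

**Riesz–Martin representation** [Bo, CS2]; see [BBy, Si] for the distributional formulation. A function $0\le f\in L^1(D)$ is superharmonic if and only if $f=K\tau$ a.e. for a finite measure $\tau$ on $\overline D$. This measure is unique, and $\tau|_D=-\varphi Lf$.

**Interior regularity** [Si]. Let $f\in L^1(\mathbb R^d)$. If $Lf$ is locally bounded in an open set, then $f$ is locally Hölder there, with local estimates. If $Lf$ is locally Hölder, then $f$ is locally $C^{2s+\epsilon}$ and $Lf$ is given pointwise by the singular integral. We then call $f$ *regular*. Solutions are regular in $D$.

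**Kato's inequality.** If $f\in L^1(D)$, $q\in L^1_{\rm loc}(D)$ and $Lf\ge q$, then $Lf_+\ge q1_{\{f>0\}}$. This follows by mollification from $L\Phi(f)\ge\Phi'(f)Lf$ for convex $\Phi$. In particular, $(u_1-u_2)_+$ is subharmonic whenever $u_1,u_2\ge0$, $Lu_1\ge u_1^p$ and $Lu_2\le u_2^p$.

### Local estimates

Define the tail
$$T_rf(x)=r^{2s}\int\frac{f(y)\,dy}{(r+|x-y|)^{d+2s}} .$$
For $f\ge0$, it changes by at most a bounded factor if $r$ changes by a bounded factor and $x$ moves by $O(r)$.

**Lemma 2.1.** *Let $B=B(x,2r)$ and $a\ge0$. Let $0\le v,w\in L^1(D)$ be regular in $B\cap D$, with $w$ continuous on $\overline B$. The constants below depend only on $d,s,p$.*

(a) *If $Lw\ge-a$ in $B\cap D$, then $w\le C(T_rw(x)+ar^{2s})$ on $\overline B(x,r)$.*

(b) *If $Lw\ge w^p$ in $B\cap D$, then $w(x)\le Cr^{-\beta}+C(r^{-2s}T_rw(x))^{1/p}$.*

(c) *Suppose $B\subset D$ and $Lv\le\Psi(v)$ in $B$, with $\Psi\ge0$ nondecreasing. Then $t=\inf_{B(x,r)}v$ satisfies $T_rv(x)\le C(t+r^{2s}\Psi(t))$.*

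(d) *Suppose $v\not\equiv0$, $V\ge0$, and $Lw\ge Vw-a$, $Lv\le Vv$ in $B\cap D$. Then*
$$w\le C\,\frac{T_rw(x)+ar^{2s}}{T_rv(x)}\,v\quad\text{on }B(x,r/2).$$

*Proof.* By scaling take $x=0$ and $r=1$, and write $Tf=T_1f(0)$. Fix $\eta\in C_c^\infty(B_{3/4})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/2}$.

(a) Let $|y|\le1$ and $\frac12<t<1$. Compare $w$ with the solution of $LH=-a$ in $B(y,t)$, $H=w$ outside. Since $H\ge0$, a positive maximum of $w-H$ could occur only in $D$, where it is impossible. The Poisson formula for a ball gives
$$w(y)\le Ca+C\int_{|\xi|>t}\frac{t^{2s}\,w(y+\xi)}{(|\xi|^2-t^2)^s|\xi|^d}\,d\xi .$$
Now average over $t$.

(b) Let $\kappa=\max\{\beta,(d+2s)/p\}$, and let $y$ maximize $(1-|y|)^\kappa w(y)$ on $\overline B_1$. We may assume that the maximum is positive. Put $M=w(y)$ and $\ell=(1-|y|)/2$. Then $w\le2^\kappa M$ on $\overline B(y,\ell)$.

The maximum of $w+2^\kappa M\eta((\cdot-y)/\ell)$ over this ball is attained at a point $y'\in B(y,3\ell/4)$ with $w(y')\ge M$. Therefore
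$$M^p\le Lw(y')\le CM\ell^{-2s}+C\ell^{-d-2s}Tw .$$
It follows that $w(0)\le(2\ell)^\kappa M\le C+C(Tw)^{1/p}$.

(c) Let $t'\le t$ be the largest number with $t'\eta(\cdot/2)\le v$. Equality holds at some $y\in\overline B_{3/2}$. There $v(y)\le t$, and
$$\Psi(t)\ge Lv(y)\ge c\,T\big(v-t'\eta(\cdot/2)\big)-Ct'\ge c\,Tv-Ct .$$

(d) By (a), choose $A=C(Tw+a)$ with $C\ge1$ and $w\le A$ on $\overline B_1$. For $\lambda>0$ put
$$F=w1_{\overline B_1}-A(1-\eta)-\lambda v .$$
This function is nonpositive outside $B_{3/4}\cap D$ and upper semicontinuous on $\overline B_{3/4}$. If it is positive somewhere, it has a positive global maximum at some $y\in B_{3/4}\cap D$. There $w>\lambda v$, so
$$LF(y)\ge V(w-\lambda v)(y)-CA\ge-CA.$$
On the other hand, $F(y)-F(\xi)\ge(\lambda v(\xi)-A)_+$, so $-LF(y)\ge c\lambda Tv-CA$. Thus $\lambda\le CA/Tv$. For larger $\lambda$ we have $F\le0$, which proves (d). ∎

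For $z\in\partial D$ and $r\le1$ we have $T_r\varphi(z)\asymp r^s$. Applying (d) with $v=\varphi$ and $V=0$, we see that the hypotheses of (a) with $x=z$ imply
$$w\le C\big(T_rw(z)+ar^{2s}\big)(\delta/r)^s\quad\text{on }B(z,r/2).\tag{2.2}$$
By (a) and interior regularity, an $L^1$-bounded family of solutions is precompact for locally uniform convergence, and $L^1$ limits of solutions are solutions.

## 3. Moderate solutions

If $f=K\tau$ with $\tau$ a finite signed measure on $\overline D$, put $\operatorname{tr}f=\tau|_{\partial D}$. Up to normalization, this is the trace $W_D$ of [BJK, BVW]. Green potentials have trace zero.

**Lemma 3.1.** *The trace is order preserving. If $F$ is subharmonic and $0\le F\le K\tau$ for a finite measure $\tau$ on $\overline D$, then $\lambda=\varphi LF$ is a finite measure on $D$ and $F=K(\operatorname{tr}F)-K\lambda$. In particular, $F=0$ if $\operatorname{tr}F=0$.*

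*Proof.* Suppose that $\tau$ is signed and $K\tau\ge0$. Then $K(\tau^+-\tau^-|_{\partial D})$ is nonnegative and superharmonic. Uniqueness of the representation forces $\tau^-|_{\partial D}=0$. For the second assertion, apply the representation to $K\tau-F$. ∎

**Lemma 3.2.** *Let $\tau$ be a finite measure on $\overline D$ with $K\tau\in L^p(\delta^sdx)$. There is a unique $u_\tau\ge0$ with $u_\tau+G(u_\tau^p)=K\tau$. For two such measures $\tau\le\tau'$,*
$$0\le u_{\tau'}-u_\tau\le K(\tau'-\tau).\tag{3.1}$$
*For every solution $u$, the family $\mathcal A(u)$ is closed under passing to smaller measures and under $\tau_1\vee\tau_2$.*

*Proof.* By Schauder's theorem, the map $f\mapsto(K\tau-G(f^p))_+$ has a fixed point $f$ in $\{0\le f\le K\tau\}\subset L^1$. By Kato's inequality, the negative part of $K\tau-G(f^p)$ is subharmonic. It is at most $G(f^p)$, so it vanishes by Lemma 3.1. This proves existence.

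Similarly, $(u_\tau-u_{\tau'})_+$ is subharmonic and at most $G(u_{\tau'}^p)$, so it vanishes. This gives uniqueness and (3.1).

Finally, let $\tau_1,\tau_2\in\mathcal A(u)$ and $\tau=\tau_1\vee\tau_2$. The subharmonic function $(u_\tau-u)_+$ is at most $K(\tau-\tau_i)$ for $i=1,2$. The measures $\tau-\tau_1$ and $\tau-\tau_2$ are mutually singular, so its trace is zero. ∎

Define
$$[u]=\sup_{\tau\in\mathcal A(u)}u_\tau\le u.$$
Since $\mathcal A(u)$ is directed, there is an increasing sequence $\tau_n\in\mathcal A(u)$ along which $\int u_{\tau_n}$ tends to its supremum over $\mathcal A(u)$. Comparing with $u_{\tau_n\vee\tau}$ shows that $u_{\tau_n}\uparrow[u]$. Thus $[u]$ is a σ-moderate solution. Our main task is to prove that $u=[u]$.

By (2.1), every finite measure $\lambda$ on $\overline D$ satisfies
$$\langle K\lambda\rangle_{z,r}\le Cr^s\int\frac{d\lambda(y)}{(r+|y-z|)^d}\asymp r^s\int_r^\infty\lambda(B(z,t))\frac{dt}{t^{d+1}} .\tag{3.2}$$
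If $\lambda$ is carried by $\partial D$, then $K\lambda$ is comparable to the right side at every point of $Q(z,r)$.

**Lemma 3.3.** *Let $\mu$ be a finite measure on $\partial D$.*

(a) *For $\mu$-a.e. $z$, we have $\liminf_{r\to0}r^{1-d}\mu(B(z,r))>0$, and there are arbitrarily small $r$ such that $K\mu\le Cr^{s-d}\mu(B(z,r))$ on $Q(z,r)$. Here $C=C(D,s)$.*

(b) *If $F$ is as in Lemma 3.1 and $\operatorname{tr}F=\mu$, then $\langle F\rangle_{z,r}\sim\langle K\mu\rangle_{z,r}\to\infty$ as $r\to0$, for $\mu$-a.e. $z$.*

(c) *Let $0\le F\le K\mu$ be subharmonic. Suppose that for $\mu$-a.e. $z$ there are arbitrarily small $r$ with $F=0$ on $Q(z,r)$. Then $F=0$.*

*Proof.* (a) The first claim follows from Besicovitch differentiation of $\sigma$ with respect to $\mu$. At such a point, $f(t)=t^{1/2-d}\mu(B(z,t))$ tends to infinity as $t\to0$ and is bounded on each $[\epsilon,\infty)$. So there are arbitrarily small $r$ with $f(t)\le2f(r)$ for all $t\ge r$. Insert this in (3.2).

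(b) Write $F=K\mu-K\lambda$ with $\lambda$ carried by $D$. Since $\lambda\perp\mu$, we have $\lambda(B(z,t))=o(\mu(B(z,t)))$ for $\mu$-a.e. $z$. By (a), $\langle K\mu\rangle_{z,r}\ge c(z)r^{s-1}$ for small $r$. Hence (3.2) gives $\langle K\lambda\rangle_{z,r}=o(\langle K\mu\rangle_{z,r})$.

(c) Since $\operatorname{tr}F\le\mu$, part (b) forces $\operatorname{tr}F=0$. ∎

For every finite measure $\mu$ on $\partial D$ and every $f\ge0$,
$$\int_{\partial D}\int_0^{r_0}\frac1{\mu(B(z,3r))}\int_{Q(z,r)}f\,dx\,\frac{dr}r\,d\mu(z)\le\int_Df .\tag{3.3}$$
Indeed, $x\in Q(z,r)$ implies $z\in B(x,5r/4)\subset B(z,3r)$ and $\frac45\delta(x)<r<\frac43\delta(x)$, so (3.3) follows from Fubini's theorem.

Define the Wolff potential
$$\mathcal W_R\mu(z)=\int_0^R\big(t^{-m}\mu(B(z,t))\big)^{p-1}\frac{dt}t .$$

**Lemma 3.4.** *Let $\mu$ be a finite measure on $\partial D$.*

(a) *If $\mathcal W_R\mu\in L^\infty(\mu)$ for some $R>0$, then $\mu\in\mathcal E$.*

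(b) *If $\mu$ is carried by $B(z,3r)$ and $\mathcal W_{12r}\mu\le A$ holds $\mu$-a.e., then $\langle u_\mu\rangle_{z,r}\ge c(A)\,r^{s-d}\|\mu\|$.*

*Proof.* Let $h=K\mu$. By (2.1),
$$h(y)\le C\int_{\delta(y)}^\infty(\delta(y)/t)^s\,t^{s-d}\mu(B(y,t))\frac{dt}t .$$
Put $b=(d-s)p-s=d+m(p-1)>0$. Jensen's inequality gives
$$h(y)^p\delta(y)^s\le C\int_0^\infty t^{-b}\mu(B(y,t))^p\frac{dt}t .$$
We also have
$$\int\mu(B(y,t))^p\,dy\le Ct^d\int\mu(B(\zeta,2t))^{p-1}d\mu(\zeta).$$
So the part $t\le R$ has $dy$-integral at most $C\int\mathcal W_{2R}\mu\,d\mu$. The part $t>R$ is pointwise at most $C\|\mu\|^p(R+\operatorname{dist}(y,\operatorname{supp}\mu))^{-b}$. Since $R$ is arbitrary, this proves (a).

In (b), the range $6r<t<12r$ of the Wolff potential gives $(r^{-m}\|\mu\|)^{p-1}\le CA$. Taking $R=r$ above and using (3.2), we obtain
$$\langle G(h^p)\rangle_{z,r}\le CA\,r^{s-d}\|\mu\|,\qquad\langle h\rangle_{z,r}\ge c\,r^{s-d}\|\mu\| .$$
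Now use $u_\mu\ge u_{\epsilon\mu}\ge\epsilon h-\epsilon^pG(h^p)$ with $\epsilon=\epsilon(A)$ small. ∎

We record two cases of (b):
$$\langle u_\mu\rangle_{z,r}\ge cr^{-\beta}\quad\text{for}\quad\begin{cases}\mu=r^me_z&\text{if }m<0,\\ \mu=r^{m-d+1}\sigma|_{B(z,3r)}&\text{if }m<d-1.\end{cases}\tag{3.4}$$

**Lemma 3.5.** *The trace $\tau$ of a moderate solution satisfies $\mathcal W_1\tau<\infty$ $\tau$-a.e. In particular, this holds for every $\tau\in\mathcal E$.*

*Proof.* Let $u$ be the solution. Lemma 3.1 gives $\int u^p\delta^s<\infty$. By (3.3) and Jensen's inequality,
$$\int_0^{r_0}\frac{r^{d+s}\langle u\rangle_{z,r}^p}{\tau(B(z,3r))}\frac{dr}r<\infty\quad\text{for }\tau\text{-a.e. }z.$$
By Lemma 3.3(b), $\langle u\rangle_{z,r}\ge cr^{s-d}\tau(B(z,3r))$ for small $r$. Substituting this gives the claim. ∎

## 4. A universal upper bound

The tail in Lemma 2.1(b) prevents a purely local Keller–Osserman argument. We remove it with a maximal function.

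For a nonempty closed set $S\subset\partial D$, put $\rho=\operatorname{dist}(\cdot,S)$ and
$$\mathcal Tf(x)=\int\frac{f(y)\,dy}{(\rho(x)+|x-y|)^{d+2s}} .$$

**Lemma 4.1.** *Suppose that $0<\omega\in L^1(D)$ satisfies $\rho^{-\beta}+(\mathcal T\omega)^{1/p}\le A\omega$. Let $0\le w\in L^1(D)$ be regular, satisfy $Lw\ge w^p$, and vanish continuously on $\partial D\setminus S$. Then $w\le C(A,d,s,p)\,\omega$.*

*Proof.* Let $F=w/\omega$. Let $\mathcal M$ be the centred maximal operator of the probability measure proportional to $\omega\,dx$. All norms below refer to this measure.

The kernel of $\mathcal T$ is radially decreasing about $x$, so $\mathcal Tw\le(\mathcal MF)\,\mathcal T\omega$. Lemma 2.1(b) with $r=\rho(x)/4$ gives
$$F\le C\big(1+(\mathcal MF)^{1/p}\big).$$
By Besicovitch's covering theorem, $\mathcal M$ is of weak type $(1,1)$ and is bounded on $L^q$ for $q>1$. Its norm is at most $C(d)$ for $q\ge2$.

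Since $F\in L^1$, we first get $F\in L^q$ for $1<q<p$. Next, $F\in L^q$ with $q>1$ implies $F\in L^{pq}$. So $F\in L^q$ for all finite $q$. For $q\ge2$ we then have $\|F\|_q\le C(1+\|F\|_q^{1/p})$, with $C$ independent of $q$. Let $q\to\infty$. ∎

**Proof of Theorem 3(a).** Take $S=\partial D$ and $\omega=\delta^{-\beta}$. Since $\beta<1$, we have $\int_{B(x,t)\cap D}\omega\le Ct^{d-\beta}$ for $t\ge\delta(x)$. Hence $\mathcal T\omega\le C\delta^{-\beta-2s}=C\omega^p$, and Lemma 4.1 applies. ∎

## 5. The range $p>1+2s$

Fix a solution $u$. Constants in this section may depend on $u$. By Lemma 2.1(a),(c), every regular $0\le f\in L^1(D)$ with $0\le Lf\le C\delta^{-2s}f$ satisfies the Harnack estimate
$$f\asymp T_rf(z)\quad\text{on }Q(z,r).\tag{5.1}$$
By Theorem 3(a), this applies to all solutions.

**Lemma 5.1.** *The set $\partial D\setminus\operatorname{Sg}(u)$ is a countable union of Borel sets $E$ with $\sup_{\tau\in\mathcal A(u)}\tau(E)<\infty$.*

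*Proof.* Fix a small $\epsilon>0$. The set in question is a countable union of Borel sets $E$ such that, for some $R=R(E)\le r_0$,
$$\operatorname{diam}E<R/8,\qquad\int_0^R\theta(z,r)\frac{dr}r\le\epsilon\quad(z\in E).$$
Let $\tau\in\mathcal A(u)$ be carried by $E$. By Lemma 3.5 and restriction to the sets $\{\mathcal W_1\tau\le j\}$, it suffices to bound $\|\tau\|$ when $\Lambda=\|\mathcal W_R\tau\|_{L^\infty(\tau)}$ is finite. The bound on the diameter gives
$$(R^{-m}\|\tau\|)^{p-1}\le C\Lambda,\qquad\mathcal W_R\tau\le C\,\mathcal W_{R/4}\tau\quad\text{on }E.$$
So it is enough to prove that $\Lambda<1$.

Suppose not. After multiplying $\tau$ by a constant at most $1$, we may assume $\Lambda=1$. For $z\in E$ and $r\le R/12$, apply Lemma 3.4(b) to $\tau|_{B(z,3r)}\in\mathcal A(u)$. Together with (5.1), it yields
$$\big(r^{-m}\tau(B(z,3r))\big)^{p-1}\le C\theta(z,r).$$
Integrating in $r$ gives $1=\Lambda\le C\epsilon$, with $C$ independent of $\epsilon$, $R$ and $\tau$. This is false for small $\epsilon$. ∎

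**Proposition 5.2.** $u=[u]$.

*Proof.* Put $v=[u]$ and $w=u-v$, and suppose that $w\not\equiv0$. We construct a nonzero measure $\nu$ such that $\nu(\operatorname{Sg}(u))=0$ and $N\nu\in\mathcal A(u)$ for all $N$. This contradicts Lemma 5.1.

**Step 1. The linearized operator.** We have $Lw=Ww$, where $W=p\int_0^1(v+tw)^{p-1}dt$. This function is locally Hölder, and
$$\max\{u^{p-1},\,pv^{p-1}\}\le W\le C\delta^{-2s}.$$
For bounded smooth $\psi\ge0$, let $\phi=G^W\psi\ge0$ be the Feynman–Kac potential for $W-L$ in $D$. It satisfies $\phi+G(W\phi)=G\psi$. Hence $\phi$ is regular, $(W-L)\phi=\psi$, and $\phi\le C\varphi$. Put $g=G^W1$, so that $0<g\le\varphi$.

Let $f\in\{v,w\}$, so that $Lf\le Wf$, and put $f_k=\min(f,kg)$. By Kato's inequality, $\lambda_k^f=(W-L)f_k$ is a positive measure. On the open set $\{f<kg\}$ it has density
$$(W-L)f(x)+c_{d,s}\int\frac{(f-f_k)(y)}{|x-y|^{d+2s}}\,dy.\tag{5.2}$$
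The superharmonic function $f_k+G(Wf_k)$ lies between $0$ and $k\varphi$, so it equals $G\lambda_k^f$. Since $\phi=G(\psi-W\phi)$, the symmetry of $G$ gives
$$\int\phi\,d\lambda_k^f=\int(\psi-W\phi)\big(f_k+G(Wf_k)\big)=\int\psi f_k .\tag{5.3}$$
All the integrals converge absolutely, because $W\varphi^2$ is bounded.

First take $f=v$ and $\psi=1$. We have $(W-L)v=(W-v^{p-1})v\ge(1-\frac1p)u^{p-1}v$. Letting $k\to\infty$ in (5.2) and (5.3) gives
$$\int_Dg\,u^{p-1}v<\infty.\tag{5.4}$$

Next take $f=w$. The measures $\nu_k=g\lambda_k^w$ have mass $\int w_k$, which tends to $\int w>0$. By (5.2), their mass on each compact subset of $D$ tends to zero. A subsequence therefore converges weakly to a nonzero measure $\nu$ on $\partial D$.

**Step 2. Decay of $g$.** Define $\gamma(z,r)=r^{-s}T_rg(z)$. Then $\gamma\le C$, and $T_rg(z)\ge cr^{2s}$. Since $-1\le Lg\le C\delta^{-2s}g$, Lemma 2.1(c) and (2.2) give
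$$g\ge c\,r^s\gamma(z,r)\ \text{ on }Q(z,r),\qquad g\le C\gamma(z,r)\,\delta^s\ \text{ on }B(z,4r).\tag{5.5}$$
In particular, $\gamma(z,t)\le C\gamma(z,r)$ for $t\le r\le r_0$.

Let $0\le\chi\le1$ be smooth, equal to $1$ on $B(z,2r)$ and supported in $B(z,4r)$. Put $q=\chi Wg$. By (5.5), $q\varphi\le C\gamma(z,r)$. The bound $K(x,y)\le C|x-y|^{s-d}$ then gives
$$T_r(Gq)(z)\le Cr^{s-d}\int q\varphi\le Cr^s\gamma(z,r).$$
Moreover, $g+Gq\le\varphi$ and $L(g+Gq)\ge-1$. By (2.2), $Gq\le C\gamma(z,r)\varphi$ near $z$. Divide by $\varphi(x)$ and let $x\to z$. Fatou's lemma yields
$$\int K(y,z)q(y)\,dy\le C\gamma(z,r).$$
For $t\le r$, the integrand is at least $ct^{-d}\theta(z,t)\gamma(z,t)$ on $Q(z,t)$, by (2.1), (5.1) and (5.5). So (3.3) with $\mu=e_z$ gives
$$\int_0^r\theta(z,t)\gamma(z,t)\frac{dt}t\le C\gamma(z,r).\tag{5.6}$$

For $k\in\mathbb Z$ let $I_k=\{t\le r:2^k\le\gamma(z,t)<2^{k+1}\}$. Applying (5.6) at radii in $I_k$ that approach $\sup I_k$, we get $\int_{I_k}\theta\,dt/t\le C$. Also, $I_k$ is empty when $2^k>C\gamma(z,r)$. Summing over $k$ gives
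$$\int_0^r\theta(z,t)\gamma(z,t)^{p-1}\frac{dt}t\le C\gamma(z,r)^{p-1}.\tag{5.7}$$

**Step 3. Growth of $\nu$.** With $\eta$ as in the proof of Lemma 2.1, let $\psi=\eta(4(\cdot-z_r)/r)$ and $\phi=G^W\psi$. For small $c>0$, the function $\phi_0=cr^{2s}\eta(8(\cdot-z_r)/r)$ satisfies $(W-L)\phi_0\le\psi$. By the maximum principle $\phi\ge\phi_0$, and so $T_r\phi(z)\ge cr^{2s}$.

Lemma 2.1(d) with $V=W$ and $a=1$ now gives $g\le Cr^{-s}\gamma(z,r)\phi$ on $B(z,r)$. By (5.3),
$$\nu_k(B(z,r))\le Cr^{-s}\gamma(z,r)\int_{Q(z,r)}w .$$
Passing to the limit and applying (5.1) to $w$, we obtain
$$r^{s-d}\nu(B(z,r))\le C\gamma(z,r)\inf_{Q(z,r)}w.\tag{5.8}$$
Since $w\le u$, this implies $(r^{-m}\nu(B(z,r)))^{p-1}\le C\gamma(z,r)^{p-1}\theta(z,r)$. By (5.7),
$$\mathcal W_r\nu(z)\le C\gamma(z,r)^{p-1}\qquad(z\in\partial D,\ r\le r_0).\tag{5.9}$$
In particular $\nu\in\mathcal E$, by Lemma 3.4(a).

**Step 4. All multiples of $\nu$ belong to $\mathcal A(u)$.** By (5.8) and Lemma 3.3(a), there is a fixed $\epsilon>0$ with the following property. For $\nu$-a.e. $z$, there are arbitrarily small $r$ such that $\epsilon K\nu\le w$ on $Q(z,r)$.

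Let $\tau\in\mathcal A(u)$. Then $u_\tau\le v$, so by (3.1) the subharmonic function $F=(u_{\tau+\epsilon\nu}-u)_+$ satisfies
$$F\le(u_\tau+\epsilon K\nu-u)_+\le(\epsilon K\nu-w)_+ .$$
Lemma 3.3(c) gives $F=0$, that is, $\tau+\epsilon\nu\in\mathcal A(u)$. Iterating from $\tau=0$, we get $N\nu\in\mathcal A(u)$ for all $N>0$.

**Step 5. The measure $\nu$ does not charge $\operatorname{Sg}(u)$.** Let $r\le r_0/12$ and $\mu=\gamma(z,r)^{-1}\nu|_{B(z,3r)}$. By Step 4, $u_\mu\le v$. For $\zeta\in B(z,3r)\cap\partial D$ we have $\gamma(\zeta,12r)\asymp\gamma(z,r)$. So (5.9) gives $\mathcal W_{12r}\mu\le C$ at these points. By Lemma 3.4(b),
$$\langle v\rangle_{z,r}\ge c\,\frac{r^{s-d}\nu(B(z,3r))}{\gamma(z,r)} .$$
Combine this with the lower bound for $g$ in (5.5) and with (5.1) for $u$. The factors $\gamma$ cancel:
$$\int_{Q(z,r)}g\,u^{p-1}v\ge c\,\theta(z,r)\,\nu(B(z,3r)).$$
By (3.3) and (5.4),
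$$\int_{\partial D}\int_0^{r_0/12}\theta(z,r)\frac{dr}r\,d\nu(z)<\infty .$$
Hence $\nu(\operatorname{Sg}(u))=0$, which gives the contradiction. ∎

**Lemma 5.3.** *Every $\tau\in\mathcal E$ carried by $\operatorname{Sg}(u)$ belongs to $\mathcal A(u)$.*

*Proof.* By (3.2),
$$r^\beta K\tau(z_r)\asymp\int_r^\infty(r/t)^{s+\beta}\,t^{-m}\tau(B(z,t))\frac{dt}t .$$
Convolution with a decaying geometric sequence is bounded on $\ell^{q}$ for every $q>0$. Passing to dyadic scales and using Lemma 3.5, we get
$$\int_0^{r_0}\big(r^\beta K\tau(z_r)\big)^{p-1}\frac{dr}r<\infty\quad\text{for }\tau\text{-a.e. }z.$$
The same integral with $u$ in place of $K\tau$ diverges on $\operatorname{Sg}(u)$. Hence $\limsup_{r\to0}u(z_r)/K\tau(z_r)=\infty$ for $\tau$-a.e. $z$. By (5.1), Lemma 3.3(c) applies to $(u_\tau-u)_+$. ∎

## 6. The range $p<p_c$

Here $m<0$. By (2.1),
$$K(x,y)^p\delta(x)^s\le C|x-y|^{-d-m(p-1)}.$$
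So $y\mapsto K(\cdot,y)$ is continuous from $\overline D$ to $L^p(\delta^sdx)$, and $u_\tau$ exists for every finite measure $\tau$ on $\overline D$. Moreover,
$$\tau_k\to\tau\text{ weakly on }\overline D\quad\Longrightarrow\quad u_{\tau_k}\to u_\tau\text{ in }L^1.\tag{6.1}$$
Indeed, $K\tau_k\to K\tau$ in $L^1$ and in $L^p(\delta^sdx)$. Thus the functions $u_{\tau_k}^p\delta^s$ are uniformly integrable. Compactness of $G$, Vitali's theorem and uniqueness give (6.1).

**Proposition 6.1.** *Let $p<p_c$ and let $u$ be a solution. Then $u=[u]$, and the conclusions of Lemmas 5.1 and 5.3 hold. If $p\le1+2s/d$, then $u$ is moderate.*

*Proof.* Put $v=[u]$ and $w=u-v$.

**Step 1. The singular set.** Let $u_k=\min(u,k\varphi)$. Kato's inequality gives $Lu_k\le u_k^p$. The superharmonic function $u_k+G(u_k^p)$ has trace zero. Hence $u_k=u_{\tau_k}$, where $\tau_k=\varphi(u_k^p-Lu_k)$ is a finite measure on $D$. As in (5.2), the mass of $\tau_k$ on each compact subset of $D$ tends to zero.

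Pass to a diagonal subsequence along which $\tau_k(U)$ converges in $[0,\infty]$ for all $U$ in a countable base. After a further extraction, there are a closed set $S\subset\partial D$ and a Radon measure $\mu$ on $\partial D\setminus S$ such that:

* $\tau_k(U)\to\infty$ for every open set $U$ that meets $S$;
* $\tau_k\to\mu$ vaguely on $\mathbb R^d\setminus S$.

If $S=\emptyset$, then $u=u_\mu$ by (6.1).

Let $z\in S$ and $N>0$. There are measures $\tau_k'\le\tau_k$ converging weakly to $Ne_z$, so $Ne_z\in\mathcal A(u)$. By Lemma 3.2 and (6.1), every finite measure on $S$ belongs to $\mathcal A(u)$.

By (3.4), $T_rv(z)\ge cr^{-\beta}$ for $z\in S$. By Lemma 2.1(c), $t=\inf_{Q(z,r)}v$ satisfies $t+r^{2s}t^p\ge cT_rv(z)$. Hence $t\ge cr^{-\beta}$, and so $t\le Cr^{2s}t^p$. We conclude that
$$\inf_{Q(z,r)}v\ge c\big(r^{-2s}T_rv(z)\big)^{1/p}\ge c'r^{-\beta}\qquad(z\in S).\tag{6.2}$$
Since $v\in L^1$, this forces $S=\emptyset$ when $\beta\ge d$. That proves the last assertion of the proposition.

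Now let $z\in\partial D\setminus S$. Choose $\chi\in C_c(\mathbb R^d\setminus S)$ with $0\le\chi\le1$ and $\chi=1$ on a small ball $B(z,3r)$. By (6.1), $\chi\mu\in\mathcal A(u)$. The bounded function $Z_k=u_k-u_{\chi\tau_k}$ satisfies
$$0\le Z_k\le\min\{u,\ K((1-\chi)\tau_k)\}.$$
In $D\cap B(z,3r)$ we have $LZ_k=u_k^p-(u_k-Z_k)^p\ge0$. So $Z_k$ is regular there, and it vanishes continuously on $\partial D\cap B(z,3r)$. Apply (2.2) and let $k\to\infty$:
$$0\le w\le u-u_{\chi\mu}\le C_z\delta^s\quad\text{near }z.\tag{6.3}$$
In particular $u(z_t)\le C_zt^{s-d}$. Since $m<0$, it follows that $z\notin\operatorname{Sg}(u)$.

Together with (6.2), this shows that $\operatorname{Sg}(u)=S$. The conclusion of Lemma 5.3 follows.

Each $z\in\partial D\setminus S$ has a neighbourhood $U$ with $\sup_{\tau\in\mathcal A(u)}\tau(U)<\infty$. Otherwise (6.1) would give $Ne_z\in\mathcal A(u)$ for all $N$. Then (6.2) would hold at $z$, so that $z\in\operatorname{Sg}(u)$. This proves the conclusion of Lemma 5.1.

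It remains to show that $w=0$ when $S\ne\emptyset$.

**Step 2. The bound $w\le Cv$.** Use the notation of Section 4, and put $\omega=(\mathcal Tv)^{1/p}$. For $x\in D$, take a nearest point $z\in S$ and set $Q^x=Q(z,\,r_0\rho(x)/\operatorname{diam}D)$. By (6.2),
$$c\rho(x)^{-\beta}\le\omega(x)\le C\rho(x)^{-d}\int_{Q^x}v .$$
If $y\in Q^x$, then $\rho(y)\asymp\rho(x)$ and $|x-y|\le C\rho(y)$. Fubini's theorem therefore gives $\int k\omega\le C\int kv$ for every function $k\ge0$ such that $k(x)\le Ck(y)$ whenever $y\in Q^x$.

This applies to $k=1$. It also applies, uniformly in $x_0$, to $k(x)=(\rho(x_0)+|x-x_0|)^{-d-2s}$, because $\rho(x)\le\rho(x_0)+|x-x_0|$. Hence
$$\omega\in L^1(D),\qquad\mathcal T\omega\le C\,\mathcal Tv=C\omega^p .$$
We have $Lw=u^p-v^p\ge w^p$. By (6.3) and Lemma 4.1, $w\le C\omega$, and so $\mathcal Tw\le C\mathcal Tv$. Lemma 2.1(d) with $V=v^{p-1}$ and $r=\rho(x)/4$ now gives $w\le Cv$.

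**Step 3. Conclusion.** Choose $\epsilon>0$ so that $\tilde v=v-\epsilon w\ge v/2$. Since $v=(\tilde v+\epsilon u)/(1+\epsilon)$, convexity gives
$$L\tilde v=(1+\epsilon)v^p-\epsilon u^p\le\tilde v^p .$$
Let $\tau\in\mathcal A(u)$, and consider the subharmonic function $F=(u_\tau-\tilde v)_+\le K\tau$. We have $F\le\epsilon w$. By (6.3) and Lemma 3.3(b), $\operatorname{tr}F$ is carried by $S$.

Let $\tau_S=\tau|_S$. Since $2\tau_S\in\mathcal A(u)$, we have $\tilde v\ge\frac12u_{2\tau_S}$. Therefore
$$F\le K(\tau-\tau_S)+\tfrac12G(u_{2\tau_S}^p),$$
so $\operatorname{tr}F$ gives no mass to $S$. Hence $F=0$. Taking the supremum over $\tau$ gives $v\le v-\epsilon w$, so $w=0$. ∎

## 7. Proofs of the positive results

**Proof of Theorem 2.** Since $\mathcal A(u)$ is directed, $\mu_u$ is a measure. By Lemma 5.1 and Proposition 6.1, it is σ-finite. It is therefore the increasing limit of a sequence $\tau_n\in\mathcal A(u)$.

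Let $\tau\in\mathcal E$, and suppose that its restriction $\tau'$ to $\partial D\setminus\operatorname{Sg}(u)$ is at most $\mu_u$. Then $\tau'\wedge\tau_n\uparrow\tau'$, so $\tau'\in\mathcal A(u)$ by (3.1). Also $\tau-\tau'\in\mathcal A(u)$, by Lemma 5.3 and Proposition 6.1. Hence $\tau=\tau'\vee(\tau-\tau')\in\mathcal A(u)$.

The reverse inclusion holds by the definition of $\mu_u$. So the family of measures in Theorem 2 is exactly $\mathcal A(u)$, and the formula is the identity $u=[u]$. ∎

**Proof of the positive assertions of Theorem 1.** Propositions 5.2 and 6.1 give the first, second and fourth rows. If $p\ge\frac{1+s}{1-s}$, then $m\ge d-1$. By Lemma 3.3(a), every finite measure $\tau$ on $\partial D$ satisfies $\mathcal W_1\tau=\infty$ $\tau$-a.e. Lemma 3.5 gives $\mathcal E=\{0\}$, so $u=[u]=0$. ∎

**Proof of Theorem 3(b).** If $\tau\in\mathcal E$ and $\tau(F)>0$, then $u_{\tau|_F}$ is nonzero and vanishes continuously on $\partial D\setminus F$.

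Conversely, let $F$ be polar and let $u$ vanish continuously on $\partial D\setminus F$. By Lemma 3.3(b), every $\tau\in\mathcal A(u)$ is carried by $F$, and so is zero. Thus $u=[u]=0$. ∎

**Proof of Theorem 3(c).** Here $m<d-1$, so $\sigma\in\mathcal E$. By Theorem 3(a) and directedness, $U=\sup_{\tau\in\mathcal E}u_\tau$ is a solution. It is maximal by Proposition 5.2. By (3.4) and (5.1), $U(z_r)\asymp r^{-\beta}$. Since $\beta>1-s$, it satisfies the stated condition.

Let $u$ be any solution satisfying that condition. Since $K\sigma\le C\delta^{s-1}$, (5.1) and Lemma 3.3(c) give $(u_{N\sigma}-u)_+=0$ for all $N$. By (3.4) and (5.1), $u(z_r)\ge cr^{-\beta}$ for all $z$. Hence $\operatorname{Sg}(u)=\partial D$, and Theorem 2 gives $u=U$. ∎

## 8. The exceptional interval

We now prove Theorem 4, which also gives the third row of Theorem 1. Here $m\ge0$ and $\beta\ge1$. Enlarging the gauge, we may assume that
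$$\mathfrak h(r)\ge(\log1/r)^{-1/(p-1)}\quad\text{for small }r.\tag{8.1}$$
A *cap* of radius $\epsilon$ is a set $\Delta=\partial D\cap B(z,\epsilon)$ with $z\in\partial D$. Let $\sigma_\Delta$ be the normalized surface measure on $\Delta$. It belongs to $\mathcal E$ because $m<d-1$. For a measure $\nu$ on $\partial D$, put
$$H\nu(x)=\int|x-\zeta|^{-d}\,d\nu(\zeta).$$

The idea is to prescribe the $L^1$ mass that each cap contributes to the solution, instead of its boundary trace.

**Lemma 8.1.** *Let $\nu=\sum_{i=1}^na_i\sigma_{\Delta_i}$, where $a_i>0$ and the caps have radius $\epsilon$. There is a solution $u$, vanishing continuously on $\partial D\setminus\bigcup_i\overline{\Delta_i}$, such that*
$$\int_Du=\|\nu\|,\qquad u\le C\,H\nu\quad\text{on }\{\delta\ge\epsilon\}.$$
*The constant $C$ does not depend on $\nu$ or $\epsilon$.*

*Proof.* Fix a cap $\Delta$ and let $U=\lim_{N\to\infty}u_{N\sigma_\Delta}$. By (3.4), $\langle U\rangle_{z,r}\ge cr^{-\beta}$ for all $z$ in a smaller cap and all small $r$. By (3.3) with $\mu=\sigma$, for some $r_1>0$,
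$$\int U\ge c\int_0^{r_1}r^{-\beta}\,dr=\infty .$$
Together with (3.1), this shows that for every $\tau\in\mathcal E$ the function $N\mapsto\int u_{\tau+N\sigma_\Delta}$ is continuous and tends to infinity.

Starting from $\tau_0=0$, we can therefore choose $\tau_i=\tau_{i-1}+N_i\sigma_{\Delta_i}$ so that $w_i=u_{\tau_i}-u_{\tau_{i-1}}$ has integral $a_i$. Each $w_i$ is subharmonic and satisfies $0\le w_i\le N_iK\sigma_{\Delta_i}$. So it vanishes continuously on $\partial D\setminus\overline{\Delta_i}$. Lemma 2.1(a) gives
$$w_i(x)\le Ca_i\operatorname{dist}(x,\Delta_i)^{-d}.$$
If $\delta(x)\ge\epsilon$, then $|x-\zeta|\le3\operatorname{dist}(x,\Delta_i)$ for all $\zeta\in\Delta_i$. Thus $u=u_{\tau_n}=\sum_iw_i$ has the required properties. ∎

**Construction of $F$.** We define probability measures $\nu_j$ inductively. Each is a convex combination of measures $\sigma_\Delta$ over $n_j$ caps of radius $\epsilon_j$. Let $F_j$ be the union of the closures of these caps. Start with any $\nu_1$ of this form.

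Given $\nu_j$, its density with respect to $\sigma$ is bounded. So there is $A_j\ge1$ with $H\nu_j+1\le A_j/\delta$ in $D$. Choose $t_j>0$, smaller than all previous $t_i$, such that
$$\log\frac{r_0}{4t_j}\ge jA_j^{p-1}.\tag{8.2}$$
Approximate $\nu_j$ weakly by a finitely supported probability measure whose atoms lie in the caps of $\nu_j$. Then spread each atom over a sufficiently small cap. The kernels $\zeta\mapsto|x-\zeta|^{-d}$ with $\delta(x)\ge t_j$ are bounded and equicontinuous on $\partial D$. We can therefore obtain $\nu_{j+1}$ with
$$F_{j+1}\subset F_j,\qquad\epsilon_{j+1}\le t_j,\qquad n_{j+1}\mathfrak h(3\epsilon_{j+1})\le\frac1j,$$
and with $|H\nu_{j+1}-H\nu_j|\le2^{-j}$ on $\{\delta\ge t_j\}$.

Put $F=\bigcap_jF_j$. Then $\mathcal H^{\mathfrak h}(F)=0$, and by (8.1) $F$ has Hausdorff dimension zero.

**Construction of $u$.** Let $u_n$ be the solution given by Lemma 8.1 for $M\nu_n$. Then $\int u_n=M$ and
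$$u_n\le CMA_j/\delta\quad\text{on }\{\delta\ge t_j\},\qquad n>j .$$
We must show that no mass escapes to the boundary as $n\to\infty$.

Because $p-1\le2s$, we have $u_n^{p-1}\le C_MA_j^{p-1}\delta^{-2s}$ on $\{\delta\ge t_j\}$. For $\delta(x)\ge2t_j$, Lemma 2.1(c) with $r=\delta(x)/4$ and linear $\Psi$ gives
$$\int_D\frac{\delta(x)^{2s}\,u_n(y)}{(\delta(x)+|x-y|)^{d+2s}}\,dy\le C_MA_j^{p-1}u_n(x).\tag{8.3}$$

Let $\delta(y)<t_j$, and let $z$ be a boundary point nearest to $y$. For $4t_j\le r\le r_0$, the ball $Q(z,r)$ lies in $\{\delta\ge2t_j\}$. The $dx$-integral of the kernel in (8.3) over this ball is at least $c$. By (3.3) with $\mu=e_z$, its integral over $\{\delta\ge2t_j\}$ is at least $c\log(r_0/4t_j)$.

Integrating (8.3) in $x$ and using (8.2), we conclude that
$$\int_{\{\delta<t_j\}}u_n\le\frac{C_M}{j}\qquad(n>j).$$
A subsequence of $(u_n)$ converges locally uniformly in $D$. By the last estimate, it also converges in $L^1(D)$. Its limit $u$ is a solution with $\int u=M$.

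If $z\in\partial D\setminus F$, a fixed ball about $z$ misses $F_n$ for all large $n$. By (2.2), $u\le C_z\delta^s$ near $z$. So $u$ vanishes continuously on $\partial D\setminus F$.

**There is no moderate minorant.** Let $\tau$ be the trace of any moderate solution, and put $E_k=\{\mathcal W_1\tau\le k\}$. Since $m\ge0$, for $z\in E_k$ and $r<1$ we have
$$\tau(B(z,r))^{p-1}\log(1/r)\le k .$$
Each closed cap of $F_j$ that meets $E_k$ lies in a ball of radius $3\epsilon_j$ centred in $E_k$. By (8.1),
$$\tau(F\cap E_k)\le k^{1/(p-1)}\,n_j\,\mathfrak h(3\epsilon_j)\longrightarrow0\qquad(j\to\infty).$$
Lemma 3.5 now gives $\tau(F)=0$. In particular, $F$ is polar.

If this moderate solution lies below $u$, then by Lemma 3.3(b) its trace $\tau$ is carried by $F$. Hence $\tau=0$, and the solution is zero by Lemma 3.1. This completes the proofs of Theorems 4 and 1. ∎
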